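\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[Anomalous Hydrodynamics of Local Time Driven Jumps]{Long-Time Behavior and Anomalous Hydrodynamics of Brownian Particles with Local Time Driven Jumps}
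\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of Brownian particles on the line whose jump intensities are driven by collision local times and have fading memory, for symmetric jump laws with tail index $\al\in(0,1)$. For each number $N$ of particles, the ranked positions divided by $\sqrt t$ have a limit law that depends neither on the interaction strength nor on the initial state. As $N\to\infty$, the cloud has width $N^{1-\al/2}\sqrt t$ and takes the Barenblatt shape of the fractional porous medium equation
$\partial_tu+c_*(-\Delta)^{\al/2}u^{3-\al}=0$.
The same equation is the hydrodynamic limit of infinitely dilute systems, for arbitrary initial measures. The exponent $3-\al$ replaces the exponent $2$ that mean-field theory assigns to a pair interaction, and no mean-field approximation holds uniformly in time. The proof does not use invariant measures: a coupling shows that the local jump activity is monotone in the local density, and scale invariance then forces a power law.
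\end{abstract}

\maketitle

\section{Introduction}
We consider the particle system introduced by Argentieri and \v Zitkovi\'c \cite{AZ}, in which contacts between Brownian particles on the line raise their jump rates for a while:
\begin{equation}\label{model}
dX^i_t=dB^i_t+\int z\,\mu^i(dt,dz),\qquad
d\lambda^i_t=-\lambda^i_t\,dt+\gamma\sum_{j\ne i}d\ell^{i,j}_t,\qquad i=1,\dots,N .
\end{equation}
The $B^i$ are independent Brownian motions, the jump measure $\mu^i$ has compensator $\lambda^i_t\,dt\,\nu(dz)$, and $\ell^{i,j}$ is the occupation density of $X^i-X^j$ at $0$. It is proved in \cite{AZ} that \eqref{model} is well posed, and that chaos propagates on bounded time intervals when $\gamma$ is of order $1/N$. In that limit a particle is excited in proportion to the density $u$ around it. The number of jumps per unit length and time thus follows the law of mass action, and is quadratic in $u$.

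Long jumps are in the model because they speed up transport. We therefore ask how fast, and in what shape, the particles spread. We answer this for symmetric $\nu$ with tail index $\al\in(0,1)$, and for every $\gamma>0$. At large times the cloud has width $N^{1-\al/2}\sqrt t$, and for large $N$ its density is the self-similar solution of
\begin{equation}\label{fpme}
\partial_tu+c_*(-\Delta)^{\al/2}u^{m}=0,\qquad m:=3-\al .
\end{equation}
More generally, \eqref{fpme} governs dilute systems with any initial distribution of mass. The constant $c_*$ depends on $\al$ alone. The interaction strength, the memory and the amplitude of the tail of $\nu$ all drop out, and mass action fails although only pairs interact.

Three obstacles have to be overcome. First, on large scales the interaction becomes infinitely strong. The scaling limit of \eqref{model} is a system in which every contact triggers infinitely many jumps, and we must show that contacts do not cascade. Second, this system has no small parameter, and we know no formula for its equilibria. The usual entropy methods thus have no reference measure, and the nonlinearity cannot be computed as an equilibrium average. Third, the long-time problem starts with all particles at one macroscopic point, so the estimates must not depend on the initial configuration. Section~\ref{ss-heur} describes the way around each of them.

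\medskip

Mean-field limits for local-time interactions go back to Sznitman's work on the Burgers equation \cite{Szn}. We know of no earlier result on the long-time behavior of \eqref{model}. The breakdown of mass action for recurrent particles is familiar from coalescing random walks on $\mathbb Z$, whose density decays like $t^{-1/2}$ \cite{BG}, as if the reaction were cubic. Our exponent $3-\al$ interpolates between this value and the mean-field one. For two particles, the gap in our scaling limit is Feller's Brownian motion with jumps from the boundary \cite{IM}. Its pathwise description and its role as a limit of perturbed random walks are studied in \cite{Pil,IPP}, and we use that description as a building block.

Nonlinear fractional diffusions have been derived from lattice gases with long jumps by Jara \cite{Jar}, by Cardoso, de Paula and Gon\c calves \cite{CPG}, and by Cardoso, Gon\c calves and Nahum \cite{CGN}; see also \cite{GNS} for non-integer exponents in the local case. Those models have product invariant measures, and the nonlinearity is written into their rates. Here it is produced by the dynamics.

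Several of our tools are adapted from elsewhere. The merging of discrepancies is Liggett's coupling idea \cite{Lig}. It was brought to hydrodynamics by Rezakhanlou \cite{Rez}, and attractiveness was used on the Euler scale without explicit invariant measures in \cite{BGRS}. The reduction of a Young measure by an energy identity follows Varadhan \cite{Var}, and the smoothing estimate follows Nash \cite{Nash}. The theory of \eqref{fpme} is taken from \cite{PQRV,Vaz,GMP}.

Our limits are iterated: first the time or length scale tends to infinity, and then $N$. We obtain no rate and no formula for $c_*$. Symmetric jump laws with a finite mean give free Brownian motions in the scaling limit (Remark~\ref{r-mean}). The borderline case of tail index $1$ with infinite mean is not treated.

\subsection{Applications}
The motivation in \cite{AZ} is the motion of proteins along DNA. Jumps across the loops of an ideal polymer chain have tail index $\al=1/2$ \cite{LAM}. For this value our result gives $m=5/2$. A group of $N$ particles that relocate only after contacts then spreads diffusively, with an effective diffusivity of order $N^{3/2}$, however weak the effect of a single contact may be.

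\subsection{Outline}
Section~\ref{s-model} states the main theorem and identifies the scaling limit of \eqref{model} for fixed $N$. Section~\ref{s-bounds} proves estimates for that limit which are uniform in $N$ and in the initial state. Section~\ref{s-local} establishes the relation between local density and local activity. Section~\ref{s-ident} derives \eqref{fpme} and proves the main theorem. Appendix~\ref{a-constr} constructs the limiting systems.

\subsection{Notation and conventions}
Filtrations satisfy the usual conditions, and path spaces carry the $J_1$ topology. The space $\mathcal P(\R)$ of probability measures carries the bounded Lipschitz metric $d_{BL}$. We normalize $\nu_\al(dz):=c_\al|z|^{-1-\al}dz$ so that
\[
\cL f(x):=\int\bigl(f(x+z)-f(x)\bigr)\,\nu_\al(dz)=-(-\Delta)^{\al/2}f(x),
\]
and $\cL_i$ is $\cL$ acting on the $i$-th variable. Since $\al<1$, we have $\int(|z|\wedge r)\,\nu_\al(dz)=Cr^{1-\al}$. The letters $c,C$ denote positive constants and $dM$ denotes the differential of a local martingale; all three may change between occurrences.

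Fix a smooth even probability density $\kappa$ that is positive exactly on $(-1,1)$. Let $G(x)=c|x|^{\al-1}$ be the kernel with Fourier transform $|k|^{-\al}$, and put
\[
\kappa_R:=R^{-1}\kappa(\cdot/R),\qquad\chi_R:=\kappa_R*\kappa_R,\qquad G_R:=G*\chi_R=R^{\al-1}G_1(\cdot/R).
\]
Then $\cL G_R=-\chi_R$, and $\chi_R$, $G_R$ and $-G_R''$ are positive definite. Moreover, $G_1$ is comparable to $(1+|x|)^{\al-1}$, and $|G_1'|+|G_1''|\le CG_1$. For a finite measure $\vartheta$ we write $\cE_R(\vartheta):=\iint G_R(x-y)\,\vartheta(dx)\vartheta(dy)$, with $G_0:=G$.

\section{The model and its scaling limit}\label{s-model}

\subsection{Model and main result}
For every $N\ge2$, $\gamma>0$ and initial law, \eqref{model} has a global solution, unique in law, in which no two particles jump together \cite[Theorem 2.1]{AZ}. Except in Remark~\ref{r-mean}, we impose the following condition.

\begin{assumption}
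The law $\nu$ is symmetric, and $\bar\nu(r):=\nu\{|z|>r\}$ is regularly varying at infinity with index $-\al$, where $\al\in(0,1)$.
\end{assumption}

A \emph{weak solution} of \eqref{fpme} with initial measure $\vartheta_0\in\mathcal P(\R)$ is a nonnegative distributional solution $u\in L^\infty((0,\infty);L^1)$ that is bounded on $[s,\infty)\times\R$ for each $s>0$, satisfies $u^m\in L^2_{loc}((0,\infty);\dot H^{\al/2})$, and converges weakly to $\vartheta_0$ as $t\downarrow0$. We identify $u(t,\cdot)$ with a measure and use three known facts, valid for any $c_*>0$.
\begin{enumerate}[(F1)]
\item For every $\vartheta_0$ there is exactly one weak solution \cite[Theorems 3.2 and 3.4]{GMP}.
\item If $\vartheta_0$ has a density, then $u\in C([0,\infty);L^1)$, and all $L^p$ norms of $u(t,\cdot)$ are nonincreasing in $t$ \cite[Theorems 2.1 and 2.2]{PQRV}.
\item If $\vartheta_0=\delta_0$, then $u(t,x)=t^{-1/2}F(x/\sqrt t)$ for a continuous, even, positive probability density $F$, the \emph{Barenblatt profile} \cite[Theorem 1.1]{Vaz}. The similarity exponent is $1/(m-1+\al)=1/2$.
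\end{enumerate}

\begin{theorem}\label{t-main}
There is a constant $c_*\in(0,\infty)$, depending only on $\al$, such that the following hold.
\begin{enumerate}[(a)]
\item For each $N\ge2$ there is a law $\pi_N$ on $\R^N$, depending only on $\al$ and $N$, such that for every $\gamma>0$ and every initial law, the increasing rearrangement of $X_t/\sqrt t$ converges in law to $\pi_N$ as $t\to\infty$.
\item If $(\xi_1,\dots,\xi_N)$ has law $\pi_N$, then
\[
\frac1N\sum_{i=1}^N\delta_{\xi_i/N^{1-\al/2}}\to F(x)\,dx\quad\text{in probability as }N\to\infty .
\]
\item Let $x^N\in\R^N$ satisfy $\frac1N\sum_i\delta_{x^N_i}\to\vartheta_0$ in $\mathcal P(\R)$, and let $\gamma_N>0$ be arbitrary. For $\eps>0$, let $(X^{N,\eps},\lambda^{N,\eps})$ solve \eqref{model} with $\gamma=\gamma_N$. Suppose that for each $N$, as $\eps\to0$, $\eps X^{N,\eps}_0\to x^N$ in probability and $\lambda_0^{N,\eps}$ is tight. Let $Q^{N,\eps}_t$ be the empirical measure of the points $\eps X^{i,N,\eps}_{t/(\eps^2N^{2-\al})}$. Then, for all $T,\delta>0$,
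\[
\lim_{N\to\infty}\limsup_{\eps\to0}\,\bP\Bigl[\sup_{t\le T}d_{BL}\bigl(Q^{N,\eps}_t,u(t,\cdot)\bigr)>\delta\Bigr]=0,
\]
where $u$ is the weak solution of \eqref{fpme} with initial measure $\vartheta_0$.
\end{enumerate}
\end{theorem}

The theorem covers the mean-field scaling of $\gamma$. The next statement applies, in particular, to the time marginals of the nonlinear process of \cite{AZ}.

\begin{corollary}\label{c-unif}
For arbitrary $\gamma_N>0$ and initial laws, let $\vartheta^N_t$ be the law of the position at time $t$ of a uniformly chosen particle. For every family $(\vartheta_t)_{t\ge0}$ in $\mathcal P(\R)$,
\[
\lim_{N\to\infty}\limsup_{t\to\infty}\ \sup_{S\text{ Borel}}|\vartheta^N_t(S)-\vartheta_t(S)|=1 .
\]
\end{corollary}

\subsection{Heuristics}\label{ss-heur}
Two free particles that meet collect local time of order $r$ before they separate to distance $r$. A local time of order $1/\bar\nu(r)\ll r$ already causes a jump longer than $r$. On large scales, therefore, every contact is resolved by jumps, and $\gamma$ plays no role. We call the resulting scale-invariant process an ejection system. At density $\rho$, a particle meets a neighbor about $\rho^2$ times per unit time. Each meeting produces a jump longer than $r$ with probability about $(\rho r)^{-\al}$. Such jumps thus occur at rate $\rho^{3-\al}r^{-\al}$ per unit length, which suggests \eqref{fpme}.

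The proof rests on three observations. The logarithm of the distance to a multiple collision is subharmonic both for the Brownian motions and, because $\al<1$, for the jumps; this rules out cascades. Next, it does not matter which of two particles at the same point jumps. An additional particle can therefore make all the jumps that it causes, so ejection systems are monotone in the initial configuration. A monotone relation between density and activity that is invariant under dilations must be a power law. Finally, small gaps force jumps and jumps dissipate Riesz energy, which gives bounds that do not involve the initial state.

\subsection{Ejection systems}

\begin{definition}\label{d-eject}
A \emph{clocked family} consists of adapted processes
\[
X^i_t=X^i_0+B^i_t+\int_{(0,t]\times\R}z\,\mu^i(ds,dz),\qquad i=1,\dots,N,
\]
where $B$ is an $N$-dimensional Brownian motion, and the jump measures $\mu^i$ have no common jump times and have compensators $dA^i_t\,\nu_\al(dz)$. The \emph{clocks} $A^i$ are finite, continuous and nondecreasing, and start at $0$. The family is an \emph{ejection system} if
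\begin{enumerate}[(i)]
\item $dA^i$ is carried by $\{t:X^i_t=X^j_t\text{ for some }j\ne i\}$ for each $i$, and
\item all collision local times $\ell^{i,j}_t:=\lim_{r\downarrow0}\frac1{2r}\int_0^t\ind{|X^i_s-X^j_s|<r}\,ds$ vanish.
\end{enumerate}
We write $A:=\sum_iA^i$, $n_t:=\sum_i\delta_{X^i_t}$ and $u_R(t,\cdot):=\kappa_R*n_t$. The \emph{activity} is the measure $a(dt,dx):=\sum_i\delta_{X^i_t}(dx)\,dA^i_t$.
\end{definition}

The jumps of a clocked family are summable. Hence $Z=X^i-X^j$ has a continuous occupation density, equal to half its semimartingale local time \cite[Section IV.7]{Pro}, and the limit in (ii) exists. Let $f_r(x):=|x|-x^2/(2r)$ for $|x|\le r$, and $f_r(x):=r/2$ otherwise. The Meyer--It\^o formula gives
\begin{equation}\label{tanaka}
df_r(Z)=2\,d\ell^{i,j}-r^{-1}\ind{|Z|<r}\,dt+\Delta f_r(Z)+dM,\qquad|\Delta f_r(Z)|\le|\Delta Z|\wedge r ,
\end{equation}
where $\Delta$ denotes a jump. In an ejection system every jump starts from a point that holds another particle, by (i). The class of ejection systems is preserved by shifts to bounded stopping times and by the dilations
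\begin{equation}\label{dilate}
(X_t,A_t)\mapsto(sX_{t/s^2},\,s^\al A_{t/s^2}),\qquad s>0 .
\end{equation}

A configuration is \emph{regular} if at most one pair of particles share a position. For distinct pairs $p=\{i,j\}$ and $q=\{k,l\}$, which may overlap, let $\mathsf P$ be the orthogonal projection of $\R^N$ onto the plane spanned by $e_i-e_j$ and $e_k-e_l$. Put $D_r(x):=(r^2+|\mathsf Px|^2)^{1/2}$, so that $D_0(x)$ is comparable to $|x_i-x_j|+|x_k-x_l|$.

\begin{lemma}\label{l-log}
\begin{enumerate}[(a)]
\item For $r>0$ and $h\in p\cup q$, we have $\Delta\log D_r\ge0$ and $\cL_h\log D_r\ge cD_r^{-\al}$.
\item In every clocked family, almost surely, $X_t$ and $X_{t-}$ are regular for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Delta\log D_r=2r^2D_r^{-4}$. Also, $D_r(x+ze_h)=|\mathsf Pe_h|\,|z+\zeta|$ for some $\zeta\in\mathbb C$ with $|\zeta|=D_r(x)/|\mathsf Pe_h|$, and $|\mathsf Pe_h|^2\in\{1/2,2/3\}$. Pairing $z$ with $-z$ gives
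\[
\cL_h\log D_r=c_\al\int_0^\infty\log\Bigl|1-\frac{z^2}{\zeta^2}\Bigr|\frac{dz}{z^{1+\al}}
\ge\frac{c_\al}{|\zeta|^{\al}}\int_0^\infty\log|1-z^2|\frac{dz}{z^{1+\al}}
=\frac{c_\al\pi}{\al|\zeta|^{\al}}\cot\frac{\pi\al}2 ,
\]
and the cotangent is positive because $\al<1$.

(b) For $r\in(0,1/2)$, regard $\phi_r:=\log D_1-\log D_r\ge0$ as a function on the plane. A displacement $y$ changes $\log D_1$ by at most $\log(1+|y|)$. So (a) gives $\Delta\phi_r\le C$ and $\cL_h\phi_r\le C$, uniformly in $r$. Fix $t_0>0$ and put $\Phi(t,\cdot):=e^{(t_0-t)^+\Delta/2}\phi_r$. Then $(\partial_t+\frac12\Delta)\Phi\le C$ and $\cL_h\Phi\le C$. Since $\phi_r\le\phi_0\in L^1+L^\infty$, also $\Phi(0,\cdot)\le C(t_0)$.

Let $\tau:=\inf\{t:t+A_t\ge K\}$. Stopped at $\tau$, the process $\Phi(t,\mathsf PX_t)+C(K-t-A_t)$ is a nonnegative supermartingale. As $\phi_r\ge\log(1/2r)$ on $\{D_0\le r\}$,
\[
\bP\bigl[D_0(X_t)\le r\text{ for some }t\in[t_0,\tau]\bigr]\le\frac{C(t_0)+CK}{\log(1/2r)} .
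\]
Let $r\downarrow0$, then $K\uparrow\infty$ and $t_0\downarrow0$.
\end{proof}

Our second tool is an energy inequality. Since $-G_R''$ is positive definite, $\sum_{i\ne j}G_R''(x_i-x_j)\le N|G_R''(0)|$. It\^o's formula therefore gives, for every clocked family,
\begin{equation}\label{energy}
d\cE_R(n_t)\le CNR^{\al-3}\,dt-2\sum_i\sum_{j\ne i}\chi_R(X^i_t-X^j_t)\,dA^i_t+dM_t .
\end{equation}
Under (i), the inner sum is at least $\chi_R(0)=c/R$, $dA^i$-almost everywhere. Taking $R=1$ and localizing, we get
\begin{equation}\label{crude}
\E A_t\le CN(N+t).
\end{equation}
In particular, It\^o's formula for $C^2_b$ functions produces true martingales.

\subsection{Existence, uniqueness and coupling}
To couple two ejection systems, we give each particle a type. Type $0$ belongs to both systems, type $+$ only to the first, and type $-$ only to the second. We also allow one test particle, of type $*$. Particle $i$ \emph{yields} to particle $j\ne i$ if their types, in this order, are one of
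\[
(0,0),\ (+,+),\ (-,-),\ (+,0),\ (-,0),\ (*,0),\ (*,+).
\]

\begin{definition}
A \emph{typed system} evolves as follows. Until a $+$ particle meets a $-$ particle, it is a clocked family in which $dA^i$ is carried by the contacts of $i$ with particles to which it yields, and $\ell^{i,j}$ is constant whenever $i$ yields to $j$. At such a meeting, called a \emph{merger}, the two particles are replaced by one of type $0$, and the evolution restarts. A \emph{coupled system} is a typed system without a test particle.
\end{definition}

When convenient, we keep the label discarded at a merger as a \emph{ghost}: an independent Brownian particle with a constant clock, which the others ignore. All labels together then form a clocked family on $[0,\infty)$.

\begin{proposition}\label{p-exist}
\begin{enumerate}[(a)]
\item A typed system exists from every regular configuration. The joint law of the configurations $(n_t)$ and activities $a$ of the four types is unique. In particular, these objects have the strong Markov property, and their law is covariant under translations.
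\item On $[s,\infty)$, $s>0$, the ranked positions of an ejection system, minus the sums of their jumps, are independent Brownian motions.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{a-constr}.

In a coupled system, the particles of types $0$ and $+$ satisfy Definition~\ref{d-eject}, and so do those of types $0$ and $-$. We call these two ejection systems the \emph{marginals} and write $(n,a)$ and $(n',a')$ for their measures. If $a^+$ is the activity of the $+$ particles, then $a-a'\le a^+$. The case without $-$ particles shows that $(n,a)$ is stochastically increasing in the initial configuration, ordered by inclusion.

\subsection{Convergence to an ejection system}

\begin{proposition}\label{p-conv}
Fix $N$ and $\gamma>0$. For each $\eps>0$, let $(X,\lambda)$ solve \eqref{model}, with initial laws for which $\eps X_0$ and $\lambda_0$ are tight as $\eps\to0$. Then $X^\eps_t:=\eps X_{t/\eps^2}$ is tight along every sequence $\eps\to0$, and each limit point is the position process of an ejection system.
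\end{proposition}

\begin{proof}
Constants in this proof depend on $N$ and $\gamma$. Put $\Lambda:=\sum_i\lambda^i$. After conditioning on an initial event whose probability tends to $1$, we may assume that $\Lambda_0\le\log(1/\eps)$. Let
\[
b_\eps:=\frac{\bar\nu(1/\eps)}{\nu_\al\{|z|>1\}},\qquad A^{i,\eps}_t:=b_\eps\int_0^{t/\eps^2}\lambda^i_s\,ds ,
\]
and let $b_\eps\nu^\eps$ be the image of $\nu$ under $z\mapsto\eps z$. The jumps of $X^{i,\eps}$ have compensator $dA^{i,\eps}\nu^\eps(dz)$. By regular variation and Karamata's theorem, $b_\eps=\eps^{\al+o(1)}$, and the finite measures $(|z|\wedge1)\nu^\eps$ converge weakly to $(|z|\wedge1)\nu_\al$. So the jump operator $\cL^\eps$ of $\nu^\eps$ satisfies $\cL^\eps f\to\cL f$ uniformly, for each $f\in C^2_b$.

\emph{A second moment.} Put $\Psi:=\frac12\sum_{i\ne j}e^{-\gamma N|X^i-X^j|}$ and $\Gamma:=\gamma\sum_{i\ne j}\ell^{i,j}$, so that $d\Lambda=-\Lambda\,dt+d\Gamma$. The proof of \cite[Proposition 2.7]{AZ} shows that $\E\int_0^t\Lambda\,ds<\infty$ and
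\[
d\Psi\le C\,dt+(N-1)\Lambda\,dt-N\,d\Gamma+dM .
\]
It follows that
\[
d\bigl(\Lambda\Psi+\tfrac N2\Lambda^2\bigr)\le(C\Lambda-\Lambda^2)\,dt+N^2\,d\Gamma+dM .
\]
Since $\Gamma_t\le\Lambda_t+\int_0^t\Lambda\,ds$ and $N^2\Lambda_t\le\frac N2\Lambda_t^2+C$, localization yields
\begin{equation}\label{second}
\E\int_0^t\Lambda^2\,ds\le C\Bigl(1+\E\Lambda_0^2+\E\int_0^t\Lambda\,ds\Bigr).
\end{equation}

\emph{Loss of memory.} Write $\lambda^i_t=e^{-t}\lambda^i_0+\sum_{j\ne i}\lambda^{i,j}_t$, where $\lambda^{i,j}_t:=\gamma\int_0^te^{s-t}d\ell^{i,j}_s$. Let $h\in C^2_b$ be nonnegative with $h(0)=0$, and put $h^{i,j}:=h(\eps X^i-\eps X^j)$. Then $h^{i,j}d\ell^{i,j}=0$, so
\[
d(\lambda^{i,j}h^{i,j})\le-\lambda^{i,j}h^{i,j}\,dt+C_h(\eps^2\Lambda+b_\eps\Lambda^2)\,dt+dM .
\]
Integrate up to $T/\eps^2$, use \eqref{second}, and multiply by $b_\eps$. As $\eps\to0$, this gives
\begin{equation}\label{support}
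\E\sum_i\int_0^T\min_{j\ne i}h(X^{i,\eps}-X^{j,\eps})\,dA^{i,\eps}\le o(1)\,(1+\E A^\eps_T).
\end{equation}

\emph{Tightness.} Inequality \eqref{energy} holds for $X^\eps$ with an additional term $o(1)\,dA^\eps$. Combine it with \eqref{support} for $h=\chi_R(0)-\chi_R$. For fixed $R$, uniformly in stopping times $\sigma\le\tau\le(\sigma+\theta)\wedge T$,
\[
\E[A^\eps_\tau-A^\eps_\sigma]\le C(R^\al+\theta R^{\al-2})+o(1)\,(1+\E A^\eps_T).
\]
The choice $R=1$, $\theta=T$ shows that $\E A^\eps_T$ stays bounded. The choice $R=\sqrt\theta$ then gives the bound $C\theta^{\al/2}+o(1)$. Moreover,
\[
\E[1\wedge|X^{i,\eps}_\tau-X^{i,\eps}_\sigma|]\le\sqrt\theta+C\,\E[A^\eps_\tau-A^\eps_\sigma].
\]
On $[0,T]$, the expected number of jumps larger than $K$ is at most $C\nu^\eps\{|z|>K\}$, and the other jumps have bounded expected total size. Aldous's criterion \cite[Theorem VI.4.5]{JS} now gives joint tightness of the positions, the rescaled Brownian motions and the clocks.

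\emph{Identification.} The limiting clocks are continuous. Since $\cL^\eps\to\cL$, the semimartingale characteristics pass to the limit \cite[Section IX.2]{JS}, so each limit point is a clocked family. Property (i) follows from \eqref{support} with $h(x)=x^2/(1+x^2)$. For (ii), note that $\ell^{i,j}_t\le C\int_0^{t+1}\Lambda\,ds$. The rescaled local time $\eps\ell^{i,j}_{T/\eps^2}$ thus has mean at most $C\eps/b_\eps\to0$. Apply \eqref{tanaka} to $X^\eps$ and let $\eps\to0$. In the limit,
\[
r^{-1}\,\E\int_0^T\ind{|X^i_t-X^j_t|<r}\,dt\le r+Cr^{1-\al},
\]
and Fatou's lemma gives (ii).
\end{proof}

\begin{remark}\label{r-mean}
Suppose instead that $\nu$ is symmetric with a finite mean. Then the jumps vanish under diffusive scaling. To see this, assume by conditioning that the initial data are bounded. Let $J^i$ be the sum of the jumps of $X^i$, and put $I_t:=\E\int_0^t\Lambda\,ds$ and $\delta_K:=\int_{|z|>K}|z|\,d\nu$. Splitting the jumps at size $K$ gives $\E\sup_{s\le t}|J^i_s|\le\delta_KI_t+2K\sqrt{I_t}$. Tanaka's formula and Jensen's inequality give $2\E\ell^{i,j}_t\le\sqrt{2t}+\E|J^i_t|+\E|J^j_t|$. Since $I_t\le\E\Lambda_0+\E\Gamma_t$, a large $K$ yields $I_t=O(\sqrt t)$. As $\delta_K\to0$, it follows that $\E\sup_{s\le t}|J^i_s|=o(\sqrt t)$.
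\end{remark}

\section{Uniform bounds and tightness}\label{s-bounds}
In this section $X$ is an ejection system with $N\ge2$ particles. Constants depend neither on $N$ nor on the initial law. We work in units in which typical gaps have length $1$. The macroscopic length is then $N$, and the macroscopic time is $N^\al$.

\subsection{Gaps and activity}

\begin{lemma}\label{l-gap}
For $0<s<t$,
\[
\E\int_s^t\|u_1(v,\cdot)\|_2^2\,dv\le C\bigl(N(1+t-s)+\E[A_t-A_s]\bigr).
\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_{N-1}$ be the gaps between consecutive particles. The sum $\sum_kf_r(g_k)$ lies in $[0,Nr]$ and depends only on the set of occupied points. A jump of size $z$ adds to this set one point, at distance at most $|z|$ from it, and removes none. So it raises the sum by at most $|z|\wedge r$. By Proposition~\ref{p-exist}(b) and It\^o's formula,
\[
r^{-1}\,\E\int_s^t\#\{k:g_k<r\}\,dv\le Nr+Cr^{1-\al}\,\E[A_t-A_s].
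\]
Summing over $r=2^{-j}$, $j\ge0$, bounds $\E\int_s^t\sum_kg_k^{-1}\ind{g_k<1}\,dv$ by $C(N+\E[A_t-A_s])$. An interval $[j,j+1)$ with $p\ge2$ particles contains $p-1$ gaps of total length less than $1$. By the Cauchy--Schwarz inequality, their reciprocals add up to at least $(p-1)^2$. Finally, $\|u_1(v,\cdot)\|_2^2\le C\sum_{j\in\mathbb Z}n_v([j,j+1))^2$.
\end{proof}

\begin{proposition}\label{p-bounds}
\begin{enumerate}[(a)]
\item $\E A_{N^\al t}\le CN^{1+\al}t^{\al/2}$ for all $t>0$.
\item For every compact interval $I\subset(0,\infty)$,
\[
\E\int_{N^\al I}\|u_1(t,\cdot)\|_2^2\,dt+\E\int_{N^\al I\times\R}n_t([x-1,x+1])\,a(dt,dx)\le C_IN^{1+\al}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Splitting the Fourier integral at $|k|=K$ gives $\cE_1(n_t)\le C(N^2K^{1-\al}+K^{-\al}\|u_1\|_2^2)$. Optimizing in $K$, we obtain
\begin{equation}\label{nash}
N^{-1-\al}\cE_1(n_t)\le C\bigl(\|u_1(t,\cdot)\|_2^2/N\bigr)^{1-\al}.
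\end{equation}
Put $y(t):=N^{-1-\al}\E\,\cE_1(n_{N^\al t})$ and $q:=1/(1-\al)>1$. By \eqref{energy},
\begin{equation}\label{ode}
y(t)+cN^{-1-\al}\,\E[A_{N^\al t}-A_{N^\al s}]\le y(s)+C,\qquad0<s\le t\le2 .
\end{equation}
Together with Lemma~\ref{l-gap}, \eqref{nash} and Jensen's inequality, this shows that $Y(s):=\int_s^1y^q\,dt$ satisfies $cY(s)\le y(s)+C$. If $cY(1/2)\ge2C$, then $-Y'\ge(cY/2)^q$ on $(0,1/2]$. Integrating this inequality bounds $Y(1/2)$ by a constant, whatever the value of $Y(0+)$. In either case $y(s)\le C$ for some $s\in[1/2,1]$, and \eqref{ode} gives $\E[A_{2N^\al}-A_{N^\al}]\le CN^{1+\al}$.

This holds for all ejection systems. By \eqref{dilate}, $\E[A_{2N^\al t}-A_{N^\al t}]\le CN^{1+\al}t^{\al/2}$ for every $t>0$, and we sum over $2^{-j}t$, $j\ge1$.

(b) The first term is bounded by (a) and Lemma~\ref{l-gap}. Applying this on an earlier interval and using \eqref{nash}, we find $s<\min I$ with $y(s)\le C_I$. Now use \eqref{energy} with $R=1$ from time $N^\al s$ on. Since $\chi_1\ge c$ on $[-1,1]$ and an active particle has a partner, $n_t([X^i-1,X^i+1])\le C\sum_{j\ne i}\chi_1(X^i-X^j)$, $dA^i$-almost everywhere.
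\end{proof}

\subsection{Uniform integrability}
Proposition~\ref{p-bounds}(b) controls the activity in crowded cells. The next lemma treats the others.

\begin{lemma}\label{l-ui}
For every interval $J$ of length $1$, every $t>0$ and every $K\in\mathbb N$,
\[
\E\Bigl(\int_t^{t+1}\ind{n_s(J)\le K}\,a(ds,J)\Bigr)^2\le C_K .
\]
\end{lemma}

\begin{proof}
Divide $J$ into $K+1$ equal intervals, and let $J'$ be one of them. Take a smooth $\theta\colon\R\to[0,1]$ that equals $1$ off $J'$ and $0$ on the middle third of $J'$. Put $\Theta:=\min_i\theta(X^i)$. Tanaka's formula for a minimum gives $d\Theta\le C_K\,ds+\Delta\Theta+dM$. No jump vacates a point, so $\Delta\Theta\le0$. If $J'$ is empty, a jump into its middle third gives $\Delta\Theta=-1$. From any point of $J$, the sizes of such jumps have $\nu_\al$-measure at least $c_K$. Hence, for every stopping time $\sigma$ with values in $[t,t+1]$,
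\[
\E\Bigl[\int_\sigma^{t+1}\ind{n_s(J')=0}\,a(ds,J)\Bigm|\mathcal F_\sigma\Bigr]\le C_K .
\]
If $n_s(J)\le K$, some $J'$ is empty. So $V_s:=\int_t^s\ind{n_v(J)\le K}\,a(dv,J)$ satisfies $\E[V_{t+1}-V_\sigma\mid\mathcal F_\sigma]\le C_K$, and $\E V_{t+1}^2=2\E\int_t^{t+1}(V_{t+1}-V_s)\,dV_s\le2C_K^2$.
\end{proof}

\subsection{Tightness}
Define
\begin{equation}\label{macro}
Q^N_t:=\frac1N\sum_i\delta_{X^i_{N^\al t}/N},
\end{equation}
and let $a^N$ be the image of $N^{-1-\al}a$ under $(t,x)\mapsto(t/N^\al,x/N)$.

\begin{proposition}\label{p-tight}
Suppose that the $Q^N_0$ are deterministic and converge to $\vartheta_0$ in $\mathcal P(\R)$. Then $(Q^N,a^N)$ is tight, with the vague topology for $a^N$. Every limit point $(Q,\bar a)$ has continuous $Q$, satisfies $\E\,\bar a([0,t]\times\R)\le Ct^{\al/2}$, and solves
\begin{equation}\label{weak}
\int f\,dQ_t=\int f\,d\vartheta_0+\int_{[0,t]\times\R}\cL f\,d\bar a,\qquad f\in C^2_b,\ t\ge0 .
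\end{equation}
\end{proposition}

\begin{proof}
By It\^o's formula, $(Q^N,a^N)$ satisfies \eqref{weak}, with $Q^N_0$ in place of $\vartheta_0$, up to a drift of order $N^{\al-2}$ and a martingale. By Proposition~\ref{p-bounds}(a), the martingale has variance $O(1/N)$. The same bound, applied after a bounded stopping time $\sigma$, gives $\E\,a^N([\sigma,\sigma+\theta]\times\R)\le C\theta^{\al/2}$. By Aldous's criterion, the processes $a^N([0,t]\times\R)$ and $\int f\,dQ^N_t$ are tight, with continuous limits. A smooth cutoff at distance $K$ has $\|\cL f\|_\infty\le CK^{-\al}$, which gives compact containment in $\mathcal P(\R)$. For $f\in C_c^2$, the function $\cL f$ vanishes at infinity, so \eqref{weak} passes to the limit. It extends to $C^2_b$ by cutoff and bounded convergence.
\end{proof}

\section{The local activity}\label{s-local}
We now look at a large system from a typical point of space-time. We show that the density $\rho$ and the activity $\vp$ seen there satisfy $\vp=c_*\rho^{m}$.

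\subsection{Local limits}\label{ss-local}
Take ejection systems with $N_k\to\infty$ particles, and a nondegenerate compact rectangle $I\times J\subset(0,\infty)\times\R$. Choose a point uniformly in $N_k^\al I\times N_kJ$, independently of the system, and move the origin of space-time to it. By Proposition~\ref{p-bounds}(a), there is $K\ge1$ such that, on any fixed bounded time interval and for all large $k$, the shifted system satisfies
\begin{equation}\label{K}
\E\,n_t(dx)\le K\,dx\quad\text{for each }t,\qquad\E\,a(dt,dx)\le K\,dt\,dx .
\end{equation}
The shifted pairs $(n_t(dx)\,dt,\,a)$ are therefore vaguely tight. We call any limit in law of such a sequence a \emph{local limit}.

A local limit is invariant in law under translations of $\R^2$, and has finite intensities. By the mean ergodic theorem, its averages converge in $L^1$ to a translation-invariant random pair $(\rho,\vp)$. This holds for averages over rectangles whose sides tend to infinity, and also with the spatial weights $\kappa_R$, $R\to\infty$. Let $\cG\subset[0,\infty)^2$ be the union, over all local limits, of the supports of the laws of $(\rho,\vp)$.

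Densities averaged over long intervals vary slowly in time. Indeed, if \eqref{K} holds on $[t,t+h]$ and $h,R\ge1$, then
\begin{equation}\label{osc}
\E\sup_{t\le s\le t+h}|u_R(s,x)-u_R(t,x)|\le CKhR^{-\al}.
\end{equation}
To see this, apply It\^o's formula. The drift contributes at most $CKhR^{-2}$, and the Brownian integral at most $C(Kh)^{1/2}R^{-3/2}$. The expected total size of the jumps is at most $Kh\int\|\kappa_R(\cdot+z)-\kappa_R\|_1\,\nu_\al(dz)\le CKhR^{-\al}$.

\subsection{Mergers}
Call a coupled system \emph{$K$-bounded} if its initial configuration, possibly random, is regular, and both marginals satisfy \eqref{K} on $[0,2]$. Call a particle \emph{$r$-isolated} if all others are at distance at least $r$ from it. Our aim is to show that $+$ particles cannot be active near a $-$ particle unless mergers take place. We localize with the weight $w(x):=(1+x^2)^{-(1+\al)/2}$, which satisfies
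\begin{equation}\label{weight}
|w'(x)|+|w''(x)|+\int|w(x+z)-w(x)|\,\nu_\al(dz)\le Cw(x).
\end{equation}

The activity is carried by a set of times of Lebesgue measure zero. We first check that the $-$ particles are isolated even at those times.

\begin{lemma}\label{l-iso}
Given $K,R\ge1$ and $\delta>0$, there is $r\in(0,1)$ such that, in every $K$-bounded coupled system,
\[
\bP\Bigl[\int_0^1\ind{\text{some $-$ particle in $[-R,R]$ is not $r$-isolated}}\,a^+(dt,[-R,R])>\delta\Bigr]\le\delta .
\]
\end{lemma}

\begin{proof}
Include the ghosts, and put $W:=\sum_iw(X^i)$. By \eqref{weight}, we have $dW\le CW\,dt+C\sum_iw(X^i)\,dA^i+dM$. So \eqref{K} gives $\bP[\sup_{t\le1}W_t>L]\le CK/L$. Fix $L$ for which this is at most $\delta/2$, and let $\tau:=1\wedge\inf\{t:W_t>L\}$.

Let $\beta:=\al/2$. For distinct pairs $p,q$, with $D_r$ as in Lemma~\ref{l-log}, put
\[
\Phi:=1+D_r^\beta-D_1^\beta\in[0,1],\qquad\omega(x):=\prod_{h\in p\cup q}w(x_h).
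\]
Direct computation gives $\Delta D_r^\beta\ge\beta^2D_r^{\beta-2}$ and $|\nabla D_r^\beta|\le\beta D_r^{\beta-1}$. For $h\in p\cup q$, the inequality $e^y-1\ge y$ and Lemma~\ref{l-log}(a) give $\cL_hD_r^\beta\ge cD_r^{\beta-\al}$. The function $D_1^\beta$ has bounded first and second derivatives, and $\cL_hD_1^\beta$ is bounded because $\beta<\al$. Using \eqref{weight}, we obtain, uniformly in $r$,
\[
\Delta(\omega\Phi)\ge\omega\bigl(\beta^2D_r^{\beta-2}-CD_r^{\beta-1}-C\bigr)\ge-C\omega,\qquad
\cL_h(\omega\Phi)\ge\omega\bigl(cD_r^{-\al/2}-C\bigr).
\]
Apply It\^o's formula to $\sum_{p\ne q}\omega\Phi$ on $[0,\tau]$. On $\{\tau>0\}$ we have $W\le L+1$ throughout this interval, so $\sum_{p\ne q}\omega\le C_L$. The part of this sum with $h\in p\cup q$ is at most $C_Lw(X^h)$. Therefore
\[
\E\sum_{p\ne q}\sum_{h\in p}\int_0^\tau\omega\,D_r^{-\al/2}\,dA^h\le C_{K,L}.
\]
Suppose that a $+$ particle $i$ in $[-R,R]$ is active, and a $-$ particle $k$ in $[-R,R]$ is within $r$ of a particle $l$. Then $i$ shares its position with a particle $j$ of type $0$ or $+$. The pairs $p=\{i,j\}$ and $q=\{k,l\}$ are distinct, and for them $D_r\le Cr$ and $\omega\ge c_R$. So the integral in the statement, taken up to $\tau$, has mean at most $C_{K,L,R}\,r^{\al/2}$. Markov's inequality completes the proof.
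\end{proof}

For a regular configuration $\eta$, let
\[
H(\eta):=\E\Bigl[\int_0^1\!\!\int w\,dn_t\,dt+\int_{[0,1]\times\R}w\,da\Bigr],
\]
computed for the ejection system started from $\eta$. It is increasing with respect to inclusion.

\begin{lemma}\label{l-merge}
Given $R,L\ge1$ and $r\in(0,1)$, there is $p_*>0$ with the following property. Let a coupled system start from a regular configuration that has a $+$ particle and an $r$-isolated $-$ particle in $[-R,R]$, and satisfies $H(n_0)+H(n_0')\le L$. Then a merger occurs in $[0,1]\times[-6R,6R]$ with probability at least $p_*$.
\end{lemma}

\begin{proof}
Change the type of the $+$ particle to $*$, and call its path $Y$. No particle yields to it, so the other particles form a coupled system, which we call the environment. Until $Y$ meets a $-$ particle, restoring the type $+$ gives a coupled system with the original initial state. By uniqueness in law, it is enough to bound from below the probability that $Y$ meets a $-$ particle by time $1$, before leaving $[-6R,6R]$.

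\emph{Step 1: a quiet interval.} Let $y$ be the initial position of the isolated particle, and let $s\in(0,r/4)$. Let $\cV$ be the event that, throughout $[0,s^2]$, the environment has exactly one particle in $[y-s,y+s]$, and that this particle has type $-$ and is within $s/4$ of $y$. We claim that, for a suitable $s=s(R,L,r)$,
\[
\bP[\cV]\ge p_0/2,\qquad\text{where }p_0:=\bP\Bigl[\sup_{t\le1}|B^1_t|<1/4\Bigr].
\]

Take a smooth $\theta\colon\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and is supported in $(-1,1)$. Put $g(x):=G_1((x-y)/s)$ and $h(x):=g(x)\,\theta((x-y)/r)$. Then $h\ge c$ on $[y-s,y+s]$. If $|x-y|\le r/2$, then $h(x)=g(x)$, while $h\le g$ everywhere, so $\cL h(x)\le\cL g(x)\le0$. Both $\|h\|_1$ and the $C^2$ norm of $h$ on $\{|x-y|\ge r/4\}$ are at most $C_rs^{1-\al}$. Hence, on all of $\R$,
\[
\cL h\le C_{r,R}\,s^{1-\al}w,\qquad h''\le Cs^{-2}h+C_{r,R}\,s^{1-\al}w .
\]
Let $S_t$ be the sum of $h$ over the environment without the isolated particle. It starts at $0$, and mergers can only lower it. Stop at time $s^2$, or when one of these particles enters $[y-s,y+s]$, or when the isolated particle has moved by $s/4$. Until then, that particle is a Brownian motion. The marginals of the environment start from subsets of $n_0$ and $n_0'$. So It\^o's formula for $e^{-Ct/s^2}S_t$ and the monotonicity of $H$ bound the probability of stopping for the second reason by $C_{r,R}\,s^{1-\al}L$. The claim follows for small $s$.

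\emph{Step 2: conditioning on $\cV$.} Let $M$ be a bounded martingale that is a stochastic integral with respect to the Brownian motion of $Y$, or to its compensated jump measure. It has zero covariation with the noises of the environment. By Girsanov's theorem, for small $\eps>0$, the environment is a coupled system under $(1+\eps M_\infty)\bP$ as well. By Proposition~\ref{p-exist}(a), $\cV$ has the same probability under both measures. That is, $\E[M_\infty\mathbf 1_\cV]=0$.

Apply this to $\mathbf 1_E(M_{t_2}-M_{t_1})$ with $t_1<t_2$ and $E\in\mathcal F_{t_1}$. It shows that $M$ is a martingale under $\bP[\,\cdot\mid\cV]$. By localization, $Y$ remains a clocked particle under this measure, with the same Brownian motion and the same clock.

\emph{Step 3: reaching the interval.} We work under $\bP[\,\cdot\mid\cV]$ and use a barrier of the kind common in the theory of nonlocal equations \cite{CS}. Let $J:=[y+s/2,y+3s/4]$, with midpoint $y'$. For $\beta>0$, take a smooth $\psi\ge0$ that equals $e^{-\beta|x-y'|}$ off $J$. Then $|\cL\psi(x)|\le C(1+|x-y'|)^{-1-\al}$, with $C$ depending on $\psi$. By adding a large bump supported in $J$, we arrange that $\cL\psi\ge0$ off $J$.

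Let $\tau$ be the first time at which $Y_t\in J$, or $|Y_t-y'|\ge4R$, or $t=s^2/2$. Whatever the clock of $Y$ does, $e^{-\beta^2t/2}\psi(Y_t)$ is a bounded submartingale up to $\tau$. Since $|Y_0-y'|\le3R$,
\[
e^{-3\beta R}\le\|\psi\|_\infty\,\bP[Y_\tau\in J\mid\cV]+e^{-4\beta R}+e^{-\beta^2s^2/4}.
\]
For large $\beta$, this gives $\bP[Y_\tau\in J\mid\cV]\ge p_1(R,s)>0$.

On $\cV$, the clock of $Y$ stands still while $Y$ is in $[y-s,y+s]$ and $t\le s^2$. With probability at least an absolute constant $p_2>0$, its Brownian motion then carries $Y$ from $J$ to $y-s/2$ within time $s^2/2$, without leaving that interval. On the way, $Y$ meets the $-$ particle. We take $p_*:=p_0p_1p_2/2$.
\end{proof}

\begin{corollary}\label{c-merge}
Given $K,R\ge1$ and $\delta>0$, there is $C_{K,R,\delta}$ such that, in every $K$-bounded coupled system,
\begin{multline*}
\bP\bigl[a^+([0,1]\times[-R,R])>\delta,\text{ and $[-R,R]$ holds a $-$ particle at all $t\le1$}\bigr]\\
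\le2\delta+C_{K,R,\delta}\,\bP\bigl[\text{a merger occurs in }[0,2]\times[-6R,6R]\bigr].
\end{multline*}
\end{corollary}

\begin{proof}
Take $r$ from Lemma~\ref{l-iso}. Let $\sigma$ be the first time at which $[-R,R]$ holds a $+$ particle and an $r$-isolated $-$ particle. By right continuity, this condition holds at $\sigma$. The left side is at most $\delta+\bP[\sigma\le1]$. The strong Markov property and \eqref{K} give $\E[H(n_\sigma)+H(n'_\sigma);\sigma\le1]\le CK$. So this sum exceeds $L:=1+CK/\delta$ with probability at most $\delta$. Otherwise Lemma~\ref{l-merge} applies at time $\sigma$.
\end{proof}

\subsection{Monotonicity and scaling}

\begin{proposition}\label{p-mono}
If $(\rho,\vp)$ and $(\rho',\vp')$ belong to $\cG$ and $\rho<\rho'$, then $\vp\le\vp'$.
\end{proposition}

\begin{proof}
Consider two local limits, and write $(\rho,\vp)$ and $(\rho',\vp')$ for their random averages. It suffices to show that $\bP[\rho<\rho',\,\vp>\vp']=0$ when the two pairs are independent.

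\emph{The coupling.} Take the two approximating sequences of shifted systems, with $N$ and $N'$ particles, to be independent up to time $0$. Their union is regular at time $0$, by Lemma~\ref{l-log}(b). Give the particles of the first system type $+$ and those of the second type $-$, and continue as a coupled system. By Proposition~\ref{p-exist}(a), this does not change the law of either marginal. In particular, \eqref{K} holds for both.

Along a subsequence, the four measures converge jointly in law. In the limit, the restrictions of the two local limits to $\{t<0\}$ are independent. These restrictions determine the averages, so $(\rho,\vp)$ and $(\rho',\vp')$ are independent.

\emph{There are few mergers.} The spatial origins $x$ and $x'$ are uniform on intervals of lengths $L=N|J|$ and $L'=N'|J'|$. By translation covariance, given $(x,x')$, the expected number of mergers in $[0,\infty)\times S$ has the form $\mathfrak m_{x-x'}(S+x)$. Each measure $\mathfrak m_d$ has mass at most $N\wedge N'$. Integrating first over $x$ with $x-x'$ fixed, we get
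\begin{equation}\label{few}
\E\,\#\{\text{mergers in }[0,\infty)\times S\}\le\frac{(L+L')(N\wedge N')}{LL'}\,|S|\le C|S| .
\end{equation}

\emph{Comparison on cells.} For $R\ge1$ and $e=(t,x)\in\{0,\dots,T-1\}^2$, put
\[
\mathsf A_e:=(a-a')([t,t+1]\times[x,x+1]),\qquad\mathsf U_e:=\int_t^{t+1}(u'_R-u_R)(s,x)\,ds .
\]
Let $\theta,\delta>0$. Suppose that $\mathsf U_e>\theta$. By \eqref{osc}, outside an event of probability at most $CR^{-\al}/\theta$, we have $u_R'(s,x)>u_R(s,x)$ for all $s\in[t,t+1]$. Then $[x-R,x+R]$ holds a $-$ particle at all these times. Since $a-a'\le a^+$, Corollary~\ref{c-merge} and \eqref{few} give
\begin{equation}\label{cells}
\frac1{T^2}\sum_e\bP[\mathsf A_e>\delta,\ \mathsf U_e>\theta]\le\frac{CR^{-\al}}\theta+2\delta+\frac{C_{R,\delta}}T .
\end{equation}
Local limits do not charge fixed lines, and the inequalities defining these events are strict. So \eqref{cells} also holds in the limit, where we work from now on.

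\emph{Conclusion.} By \eqref{osc} and Fatou's lemma, $\mathsf U_e$ is within $CR^{-\al/2}$, in $L^1$, of the corresponding average over $[t,t+R^{\al/2}]$. The ergodic theorem, applied to each marginal, then gives $\sup_e\E|\mathsf U_e-(\rho'-\rho)|\to0$ as $R\to\infty$. Put $E:=\{\rho'-\rho>2\theta,\ \vp>\vp'\}$. Letting $T\to\infty$ and then $R\to\infty$ in \eqref{cells}, we find
\[
\limsup_{T\to\infty}\frac1{T^2}\sum_e\bP[E,\ \mathsf A_e>\delta]\le2\delta\qquad\text{for every }\delta>0 .
\]
The marginals are stationary, so the $\mathsf A_e$ are uniformly integrable, and their average over $e$ converges in $L^1$ to $\vp-\vp'$. Hence $\E[\mathbf 1_E(\vp-\vp')]\le0$, which means that $\bP[E]=0$. Finally, let $\theta\downarrow0$.
\end{proof}

\begin{theorem}\label{t-local}
There is $c_*\in[0,\infty)$, depending only on $\al$, such that every local limit satisfies $\vp=c_*\rho^{m}$ almost surely.
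\end{theorem}

\begin{proof}
We first find a point of $\cG$ with positive density. Take systems with $Q^N_0\to\delta_0$, and let $I=[1,2]$. By Proposition~\ref{p-tight}, for large $J$ the mean mass of the unit square under the shifted measure $n_t(dx)\,dt$ is bounded below. By Proposition~\ref{p-bounds}(b), this mass is bounded in $L^2$. So $\E\rho>0$ in the limit, and $\cG$ contains a point $(\rho_0,\vp_0)$ with $\rho_0>0$. Put $c_*:=\vp_0/\rho_0^m$.

The dilation \eqref{dilate} maps local limits to local limits, with $I\times J$ replaced by $s^2I\times sJ$. It sends $(\rho,\vp)$ to $(s^{-1}\rho,s^{\al-3}\vp)$. Thus $\cG$ contains $(\rho',c_*\rho'^{\,m})$ for every $\rho'>0$. Let $(\rho,\vp)\in\cG$. By Proposition~\ref{p-mono}, $\vp\le c_*\rho'^{\,m}$ for all $\rho'>\rho$, and $\vp\ge c_*\rho'^{\,m}$ for all $\rho'\in(0,\rho)$.
\end{proof}

\section{Identification of the limit}\label{s-ident}

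\subsection{The hydrodynamic equation}

\begin{theorem}\label{t-hydro}
The constant $c_*$ is positive. Under the assumptions of Proposition~\ref{p-tight}, $Q^N$ converges in probability, locally uniformly in time, to the weak solution of \eqref{fpme} with initial measure $\vartheta_0$.
\end{theorem}

\begin{proof}
Take any subsequence along which $(Q^N,a^N)$ converges in law to some $(Q,\bar a)$, and local limits exist for all the rectangles $S_j:=[1/j,j]\times[-j,j]$, $j\ge2$. We have to identify $Q$.

\emph{Step 1: block averages.} For $R\ge1$ put $h:=R^{\al/2}$, and define
\begin{align*}
\rho^{N}(t,x)&:=\inf\{u_R(s,Nx):N^\al t\le s\le N^\al t+h\},\\
\vp^{N}(t,x)&:=\frac1h\int_{[N^\al t,N^\al t+h]\times\R}\kappa_R(y-Nx)\,a(ds,dy).
\end{align*}
By \eqref{osc}, replacing the infimum by a time average changes $\rho^N$ by $O(R^{-\al/2})$ in $L^1(\Omega\times S_j)$. Let $N\to\infty$ and then $R\to\infty$. The ergodic theorem and Theorem~\ref{t-local} give
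\begin{equation}\label{block}
\E\int_{S_j}1\wedge|\vp^N-c_*(\rho^N)^m|\,dt\,dx\to0\qquad\text{for every }j .
\end{equation}
From now on, let $R=R_N\to\infty$ so slowly that $R_N=o(N)$ and \eqref{block} still holds.

Since $\|u_R\|_2\le C\|u_1\|_2$, Proposition~\ref{p-bounds}(b) shows that $\kappa_{R/N}*Q^N$, and hence $\rho^N$, is bounded in $L^2(\Omega\times I\times\R)$ for compact $I\subset(0,\infty)$. The functions $\vp^N$ are uniformly integrable on $\Omega\times S_j$. Indeed, split $a$ according to whether the interval $[i,i+1)$, $i\in\mathbb Z$, that contains the active particle holds at most $K$ particles. By Lemma~\ref{l-ui} and Minkowski's inequality, the first part contributes a function of $L^2$ norm at most $C_{j,K}$. By Proposition~\ref{p-bounds}(b), the second contributes one of $L^1$ norm at most $C_j/K$.

\emph{Step 2: the Young measure.} Pass to a further subsequence along which the random measures $dt\,dx\,\delta_{\rho^N(t,x)}(d\rho)$ also converge, jointly with $(Q^N,a^N)$, to a limit $dt\,dx\,Y_{t,x}(d\rho)$. By Skorokhod's representation, we may assume almost sure convergence. The blocks shrink on the macroscopic scale, so $\rho^N\,dt\,dx\to Q_t(dx)\,dt$ and $\vp^N\,dt\,dx\to\bar a$, vaguely in probability. Step 1 then shows that these two measures have the densities
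\[
u:=\int\rho\,dY\qquad\text{and}\qquad v:=c_*\int\rho^m\,dY ,
\]
and that $u\in L^2(\Omega\times I\times\R)$.

If $c_*$ were $0$, then \eqref{weak} would give $Q_t=\vartheta_0$ for all $t$. For $\vartheta_0=\delta_0$ this contradicts the existence of $u$. As $c_*$ does not depend on $\vartheta_0$, it is positive.

\emph{Step 3: the energy of the particles.} Let $\eta\in C_c^\infty(0,\infty)$ be nonnegative, and let $\eta_N(t)$ be its average over $[t-h/N^\al,t]$. Since $\chi_R*n_s=\kappa_R*u_R(s,\cdot)$, the definitions give
\[
\iint\eta\,\rho^N\vp^N\,dt\,dx\le N^{-1-\al}\int\eta_N(s/N^\al)\,(\chi_R*n_s)(y)\,a(ds,dy).
\]
Multiply \eqref{energy} by $N^{-1-\al}\eta_N(s/N^\al)$ and integrate. By Proposition~\ref{p-bounds}(a), the diagonal terms $j=i$, which are absent there, contribute $O(1/R)$. Also, $N^{-1-\al}\cE_R(n_{N^\al t})=\cE_{R/N}(Q^N_t)$. Hence
\begin{equation}\label{en-N}
2\,\E\iint\eta\,\rho^N\vp^N\,dt\,dx\le\E\int\eta_N'(t)\,\cE_{R/N}(Q^N_t)\,dt+o(1).
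\end{equation}
For $\eps\ge0$ and $\delta>0$, Plancherel's theorem gives
\[
0\le\cE_\eps(\vartheta)-\cE_\eps(\kappa_\delta*\vartheta)\le C\delta^\al\|\kappa_\eps*\vartheta\|_2^2 ,
\]
where $\kappa_0:=\delta_0$. For fixed $\delta$, $\cE_{R/N}(\kappa_\delta*Q^N_t)$ converges boundedly to $\cE_\delta(Q_t)$. The $L^2$ bounds therefore let us pass to the limit on the right of \eqref{en-N}. On the left, we truncate both factors, restrict to $S_j$ and use \eqref{block}. The result is
\begin{equation}\label{en-lim}
2c_*\,\E\iint\eta\int\rho^{m+1}\,dY\,dt\,dx\le\E\int\eta'(t)\,\cE_0(Q_t)\,dt<\infty .
\end{equation}
By Jensen's inequality, $u\in L^{m+1}$ and $v\in L^{(m+1)/m}$ on $\Omega\times I\times\R$.

\emph{Step 4: the energy of the limit.} In Fourier variables, \eqref{weak} reads $\partial_t\hat u=-|k|^\al\hat v$. Hence
\begin{equation}\label{en-id}
\frac d{dt}\cE_\delta(Q_t)=-2\int(\chi_\delta*u)\,v\,dx .
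\end{equation}
Letting $\delta\downarrow0$, we see that the right side of \eqref{en-lim} equals $2\,\E\iint\eta\,uv\,dt\,dx$. Thus
\[
\E\iint\eta\Bigl(\iint(\rho-\rho')(\rho^m-\rho'^{\,m})\,Y(d\rho)\,Y(d\rho')\Bigr)dt\,dx\le0 .
\]
So $Y_{t,x}$ is a Dirac mass almost everywhere, and $v=c_*u^m$.

\emph{Step 5: uniqueness.} Fix a realization. For almost every $s>0$, $Q_s$ has a density in $L^1\cap L^{m+1}$. Let $\tilde u$ be the weak solution started from it at time $s$. By (F2), $\tilde u$ stays bounded in $L^1\cap L^{m+1}$. As in \eqref{en-id},
\[
\cE_\delta\bigl(Q_t-\tilde u(t,\cdot)\bigr)=-2c_*\int_s^t\!\!\int\bigl(\chi_\delta*(u-\tilde u)\bigr)(u^m-\tilde u^m),\qquad t\ge s.
\]
As $\delta\downarrow0$, the right side has a nonpositive limit. Fatou's lemma in Fourier variables gives $Q_t=\tilde u(t,\cdot)$. Since $s$ can be arbitrarily small and $Q_t\to\vartheta_0$ as $t\downarrow0$, the function $u$ is a weak solution with initial measure $\vartheta_0$. By (F1), it is deterministic and does not depend on the subsequence. The convergence is locally uniform because $Q$ is continuous.
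\end{proof}

\subsection{Long times}
Proposition~\ref{p-exist} does not cover a start with all particles at one point. The coupling fills this gap.

\begin{lemma}\label{l-origin}
For fixed $N$, the law of $n_1$ is the same for all ejection systems with $X_0=0$.
\end{lemma}

\begin{proof}
Run two such systems independently up to time $4^{-k}$, and as a coupled system afterwards. Let $E_t$ be the event that some $+$ particle remains at time $t$. On $E_t$ a $-$ particle remains too, and these events decrease in $t$.

Let $\delta>0$ and $1\le j\le k$. Dilate the system so that time $4^{-j}$ becomes time $1$. Each marginal is still an ejection system started from $0$. By \eqref{crude}, there is $R=R(N,\delta)$ such that all particles stay in $[-R,R]$ during $[1,2]$, with probability at least $1-\delta$. Also, $H\le C_N$.

Include the ghosts. By \eqref{tanaka} with $r=1$, the expected increments of all collision local times over $[1,2]$ are at most $C_N$. By \eqref{tanaka} for small $r$, the expected time in $[1,2]$ during which some two particles are within distance $r$ is then at most $C_Nr$. So, for $r=r(N,\delta)$, there is a deterministic time in $[1,2]$ at which all particles are $r$-isolated with probability at least $1-\delta$.

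Apply Lemma~\ref{l-merge} at that time and undo the dilation. A merger occurs in $[4^{-j},3\cdot4^{-j}]$ with probability at least $p_*(\bP[E_1]-2\delta)$, where $p_*$ depends only on $N$ and $\delta$. There are at most $N$ mergers in all, so $\bP[E_1]\le2\delta+N/(kp_*)$. Off $E_1$, the two configurations agree at time $1$. Let $k\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(a) Apply Proposition~\ref{p-conv} with $\eps=t^{-1/2}$. Every limit point is an ejection system started from $0$, and almost surely has no jump at time $1$. By Lemma~\ref{l-origin}, the law $\pi_N$ of its ranked positions at time $1$ depends only on $\al$ and $N$.

(b) Take ejection systems started from $0$, which exist by (a). By \eqref{dilate} and Lemma~\ref{l-origin}, the ranked vector $N^{-\al/2}X_{N^\al}$ has law $\pi_N$. So the empirical measure in (b) has the law of $Q^N_1$. Apply Theorem~\ref{t-hydro} with $\vartheta_0=\delta_0$, and (F3).

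(c) For each $N$, choose a sequence $\eps\to0$ along which the upper limit is attained. Apply Proposition~\ref{p-conv} with $N\eps$ in place of $\eps$. Along a subsequence, $Q^{N,\eps}$ converges in law to the process \eqref{macro} of an ejection system started from $Nx^N$. That process has no fixed jump times, so the upper limit is at most
\[
\bP\Bigl[\sup_{t\le T}d_{BL}(Q^N_t,u(t,\cdot))\ge\delta\Bigr].
\]
This tends to $0$ by Theorem~\ref{t-hydro}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-unif}]
Given $k\in\mathbb N$, choose $b>1$ such that $F$ gives mass more than $1-1/k$ to $\{1/b<|x|<b\}$. Let $S_{N,t}$ be this set dilated by $N^{1-\al/2}\sqrt t$. By Theorem~\ref{t-main}(a) and (b), $\liminf_t\vartheta^N_t(S_{N,t})\ge1-1/k$ for all large $N$.

Any infinite set of integers contains $k$ large values of $N$ for which the sets $S_{N,t}$ are disjoint for every $t$. For at least one of them, $\liminf_t\vartheta_t(S_{N,t})\le1/k$, and then the upper limit in the corollary is at least $1-2/k$. So this upper limit is below $1-2/k$ for only finitely many $N$.
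\end{proof}

\appendix
\section{Construction of typed systems}\label{a-constr}

\subsection{An isolated pair}\label{ap-pair}
Let $W,W'$ be independent Brownian motions. Let $\Pi$ be an independent Poisson measure on $(0,\infty)\times\R$ with intensity $dv\,\nu_\al(dz)$ and atoms $(v_k,z_k)$. Put $U(v):=\sum_{v_k\le v}|z_k|$ and $S(v):=\sum_{v_k\le v}z_k$. Given $g_0\ge0$ and $\Sigma_0\in\R$, define
\begin{equation}\label{pair}
\begin{aligned}
\bar W_t&:=\sup_{s\le t}(-g_0-\sqrt2W_s)^+,&A_t&:=\inf\{v:U(v)>\bar W_t\},\\
g_t&:=g_0+\sqrt2W_t+U(A_t),\qquad&\Sigma_t&:=\Sigma_0+\sqrt2W'_t+S(A_t).
\end{aligned}
\end{equation}
The process $g$ is the jump-reflected Brownian motion of \cite{IM,Pil}. Since $U$ is strictly increasing, $A$ is continuous and $g\ge0$. For $dA$-almost every $t$ we have $U(A_t)=\bar W_t=-g_0-\sqrt2W_t$, that is, $g_t=0$. The zero set of $g$ is contained in $\{\bar W=-g_0-\sqrt2W\}$, so it has Lebesgue measure zero.

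The levels of the flat stretches of $\bar W$ form a countable set, independent of $U$. A stable subordinator almost surely misses any given positive level, so no positive flat level lies in the range of $U$. It follows that $\{g>0\}$ consists of an initial interval and, for each $k$, the interval $\{A=v_k\}$ without its right endpoint. On the latter, $g$ starts with a jump from $0$ to $|z_k|$ and returns continuously to $0$.

\emph{Existence.} Given $X^1_0$ and $X^2_0$, take $g_0=|X^1_0-X^2_0|$ and $\Sigma_0=X^1_0+X^2_0$. Let $\varsigma$ equal the sign of $z_k$ on the $k$-th interval above, and the sign of $X^1_0-X^2_0$ on the initial one. Use the filtration generated by $W$ and $W'$ up to $t$ and by $\Pi$ up to $A_t$. Given $(W,W')$, the $A_t$ are stopping times for $\Pi$, so the jumps of $S(A)$ have compensator $dA\,\nu_\al$. Summing over the excursions of $g$ gives
\[
Z:=\varsigma g=X^1_0-X^2_0+\sqrt2\int_0^\cdot\varsigma\,dW+S(A).
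\]
Hence $X^1:=(\Sigma+Z)/2$ and $X^2:=(\Sigma-Z)/2$ form a clocked family with clocks $A$ and $0$. Comparing \eqref{pair} with Tanaka's formula for $|Z|$ shows that $\ell^{1,2}=0$. This is an ejection system in which only particle $1$ jumps.

\emph{Uniqueness.} Take any ejection system of two particles, possibly stopped. Put $g:=|X^1-X^2|$, $\Sigma:=X^1+X^2$ and $\mu:=\mu^1+\mu^2$. Jumps occur only when $g_{t-}=0$, and there is no local time. So Tanaka's formula gives
\[
g=g_0+\sqrt2W+\int|z|\,d\mu,\qquad\Sigma=\Sigma_0+\sqrt2W'+\int z\,d\mu,
\]
with independent Brownian motions $W,W'$. On an extension of the space, $\mu((0,t]\times\cdot)=\Pi((0,A_t]\times\cdot)$ for a Poisson measure $\Pi$ as above, which is independent of $W$, $W'$ and any further independent Brownian motions of the filtration. This is the standard time change of orthogonal martingales; compare \cite{Kur}. Indeed, the exponential martingale of $\int h(A_t,z)\,d\mu$, for deterministic $h$, has zero covariation with the Brownian exponential martingales, so the joint characteristic function factorizes.

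Since $g\ge0$, we have $U(A_t)\ge\bar W_t$. Since $dA$ is carried by $\{g=0\}$, we have $U(v)\le\bar W_t$ for almost every $v<A_t$. Thus \eqref{pair} holds. It determines the law of the unlabeled pair and of its activity. If only particle $1$ jumps, the sign of $X^1-X^2$ on each excursion is that of the opening jump, so the labeled law is determined too. The ranked positions $(\Sigma\pm g)/2$ are, apart from their jumps, the independent Brownian motions $(W'\pm W)/\sqrt2$.

\subsection{Many particles}
\begin{proof}[Proof of Proposition~\ref{p-exist}]
There are finitely many mergers, so it suffices to work up to the first one. Given a regular configuration, choose a closest pair, and let $\delta>0$ be the smallest distance among all other pairs, with $\delta=\infty$ if there are none. Let $\tau_1$ be the first time at which a merger occurs or some ranked position has moved by $\delta/3$.

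Before $\tau_1$, only the chosen pair can be in contact. In any typed system, all other particles therefore have constant clocks and are Brownian motions. So is the chosen pair, if neither of its members yields to the other. Otherwise the pair is an ejection system, in which only the yielding particle jumps if the types differ. Section~\ref{ap-pair} gives existence and uniqueness in law up to and including $\tau_1$. The configuration at $\tau_1$ is regular by Lemma~\ref{l-log}(b), so we can iterate and obtain stopping times $\tau_n$.

It remains to exclude that the $\tau_n$ increase to a finite limit $\tau_\infty$ without a merger. The clocks are carried by contacts, so \eqref{crude} bounds $\E A_{t\wedge\tau_n}$ uniformly in $n$. Freezing the clocks at $\tau_\infty$ therefore gives a clocked family on $[0,\infty)$. By Lemma~\ref{l-log}(b), $X_{\tau_\infty-}$ is regular, so the values of $\delta$ at the times $\tau_n$ stay away from $0$. Each step moves a ranked position by at least $\delta/3$, which contradicts the existence of the left limit. This proves existence and uniqueness. The strong Markov property and translation covariance follow from uniqueness.

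For (b), the configuration at time $s$ is regular by Lemma~\ref{l-log}(b). The claim holds on each interval $[\tau_n,\tau_{n+1}]$, by the last sentence of Section~\ref{ap-pair}.
\end{proof}

\begin{thebibliography}{PQRV12}

\bibitem[A\v Z26]{AZ} F.~Argentieri and G.~\v Zitkovi\'c, \emph{Interacting Brownian particles with local time driven jumps and memory}, arXiv:2611.20101.

\bibitem[BGRS06]{BGRS} C.~Bahadoran, H.~Guiol, K.~Ravishankar, and E.~Saada, \emph{Euler hydrodynamics of one-dimensional attractive particle systems}, Ann. Probab. \textbf{34} (2006).

\bibitem[BG80]{BG} M.~Bramson and D.~Griffeath, \emph{Clustering and dispersion rates for some interacting particle systems on $\mathbb Z^1$}, Ann. Probab. \textbf{8} (1980).

\bibitem[CS09]{CS} L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009).

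\bibitem[CGN24]{CGN} P.~Cardoso, P.~Gon\c calves, and G.~Nahum, \emph{Derivation of non-polynomial fractional diffusions from the generalized exclusion with a slow barrier}, arXiv:2412.12414.

\bibitem[CPG22]{CPG} P.~Cardoso, R.~de Paula, and P.~Gon\c calves, \emph{Derivation of the fractional porous medium equation from a microscopic dynamics}, arXiv:2205.00812.

\bibitem[GNS23]{GNS} P.~Gon\c calves, G.~Nahum, and M.~Simon, \emph{From exclusion to slow and fast diffusion}, arXiv:2301.06585.

\bibitem[GMP15]{GMP} G.~Grillo, M.~Muratori, and F.~Punzo, \emph{Fractional porous media equations: existence and uniqueness of weak solutions with measure data}, Calc. Var. Partial Differential Equations \textbf{54} (2015); arXiv:1312.6076.

\bibitem[IPP21]{IPP} A.~Iksanov, A.~Pilipenko, and B.~Povar, \emph{Functional limit theorems for random walks perturbed by positive alpha-stable jumps}, arXiv:2107.00760.

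\bibitem[IM63]{IM} K.~It\^o and H.~P. McKean, \emph{Brownian motions on a half line}, Illinois J. Math. \textbf{7} (1963).

\bibitem[JS03]{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.

\bibitem[Jar08]{Jar} M.~Jara, \emph{Hydrodynamic limit of particle systems with long jumps}, arXiv:0805.1326.

\bibitem[Kur80]{Kur} T.~G. Kurtz, \emph{Representations of Markov processes as multiparameter time changes}, Ann. Probab. \textbf{8} (1980).

\bibitem[Lig76]{Lig} T.~M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976).

\bibitem[LAM05]{LAM} M.~A. Lomholt, T.~Ambj\"ornsson, and R.~Metzler, \emph{Optimal target search on a fast-folding polymer chain with volume exchange}, Phys. Rev. Lett. \textbf{95} (2005).

\bibitem[Nas58]{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

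\bibitem[PQRV12]{PQRV} A.~de Pablo, F.~Quir\'os, A.~Rodr\'iguez, and J.~L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. \textbf{65} (2012); arXiv:1104.0306.

\bibitem[Pil12]{Pil} A.~Pilipenko, \emph{On the Skorokhod mapping for equations with reflection and possible jump-like exit from a boundary}, Ukrainian Math. J. \textbf{63} (2012).

\bibitem[Pro04]{Pro} P.~Protter, \emph{Stochastic integration and differential equations}, 2nd ed., Springer, 2004.

\bibitem[Rez91]{Rez} F.~Rezakhanlou, \emph{Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$}, Comm. Math. Phys. \textbf{140} (1991).

\bibitem[Szn86]{Szn} A.-S. Sznitman, \emph{A propagation of chaos result for Burgers' equation}, Probab. Theory Related Fields \textbf{71} (1986).

\bibitem[Var91]{Var} S.~R.~S. Varadhan, \emph{Scaling limits for interacting diffusions}, Comm. Math. Phys. \textbf{135} (1991).

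\bibitem[V\'az14]{Vaz} J.~L. V\'azquez, \emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. \textbf{16} (2014); arXiv:1205.6332.

\end{thebibliography}

\end{document}
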